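# Isolation of positive solutions and infinitely many bound states for the cubic NLS on infinite metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every positive $H^1$ solution of the focusing cubic Schrödinger equation on a metric graph is isolated, unless the graph is a finite union of lines and circles along which the solution does not feel the vertices. We deduce that the equation has infinitely many positive and infinitely many sign changing solutions, at every frequency $\lambda>0$, on all infinite graphs of bounded geometry outside an explicit class of essentially one-dimensional ones. No periodicity, nondegeneracy or largeness of $\lambda$ is assumed, and the graph need not have a ground state. On periodic graphs we determine exactly when positive solutions can slide, and in all other cases we show that the Peierls–Nabarro barrier is positive. For the discrete equation the method covers every power $p\ge4$, every infinite graph of bounded degree and every potential bounded between two positive constants.

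## 1. Introduction

This paper deals with finite energy solutions of the cubic nonlinear Schrödinger equation
$$u''+u^3=\lambda u,\qquad \lambda>0,\tag{1.1}$$
on metric graphs, and mainly on those with infinitely many edges.

We adopt the setting of De Coster, Dovetta, Galant, Serra and Troestler [8]. The class $\mathbf G$ consists of the connected metric graphs with finitely or countably many edges, finite degrees, and edge lengths bounded below by some $\ell>0$. Half-lines are allowed. Each $\mathcal G\in\mathbf G$ comes with a possibly empty set $Z$ of vertices of degree one, and the problem reads
$$\begin{cases}u''+u^3=\lambda u&\text{on every edge},\\ u\text{ is continuous}&\text{on }\mathcal G,\\ \sum_{e\succ \mathrm v}u_e'(\mathrm v)=0&\text{at every vertex }\mathrm v\notin Z,\\ u(\mathrm v)=0&\text{at every }\mathrm v\in Z,\end{cases}\tag{1.2}$$
with outgoing derivatives in the sum. By a *solution* we always mean one in the space $H^1_Z(\mathcal G)$ of $H^1$ functions vanishing on $Z$. It is *positive* if it is positive on $\mathcal G\setminus Z$. Solutions are the critical points of the action
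$$J(u)=\tfrac12\|u\|^2-\tfrac14\|u\|_4^4,\qquad \|u\|^2:=\|u'\|_2^2+\lambda\|u\|_2^2 .$$
Let $c(\mathcal G)$ be the infimum of $J$ on the Nehari manifold $\mathcal N(\mathcal G)=\{u\ne0:\|u\|^2=\|u\|_4^4\}$. Minimizers are called *ground states*, and they are solutions of constant sign. *Nodal ground states* minimize $J$ under the constraints $u^\pm\in\mathcal N(\mathcal G)$.

Since [2] it has been known that minimization often fails on noncompact graphs. Among graphs with infinitely many edges of bounded length, [8] settles two families. Periodic graphs have ground states. So do regular trees, except those with a Dirichlet root. Neither family ever has nodal ground states. Two questions remain. Are there solutions where minimization fails? And can anything be said about infinite graphs with no symmetry?

The answers we know of need special parameters or special lengths. Positive solutions have been constructed on long edges or for large $\lambda$ [3, 5, 7], and on the necklace graph for small $\lambda$ [17]. Cycles with commensurable edges carry compactly supported sign changing solutions (see e.g. [4]). For general parameters, the natural tool is the multibump method of Séré [18] and Coti Zelati and Rabinowitz [6]. It requires an isolation or nondegeneracy hypothesis (see also [1]) which prevents solitons from sliding through the medium. This hypothesis is notoriously hard to check. The barrier that opposes sliding, known as the Peierls–Nabarro barrier, is exponentially small at low frequency [13, 17], and on some graphs it vanishes.

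**Definition 1.1.** A *line* in $\mathcal G$ is a unit speed curve $\mathbb R\to\mathcal G$ that runs through edges from end to end and never uses an edge twice. A *circle* is such a curve defined on $\mathbb R/T\mathbb Z$. We say that $\mathcal G$ is a *braid* if $Z=\emptyset$, $\mathcal G$ is the union of finitely many edge-disjoint lines $\gamma_1,\dots,\gamma_N$, and there is $h:\mathcal G\to\mathbb R$ with $h(\gamma_i(t))=t$ for all $i$ and $t$.

The real line is a braid, and so is a chain of circles touching at antipodal points. If $\phi_\lambda(t)=\sqrt{2\lambda}\operatorname{sech}(\sqrt\lambda t)$ is the soliton, then on a braid $\phi_\lambda(h-s)$ solves (1.2) for every $s\in\mathbb R$. Our first result says that all continuous families of positive solutions have such an elementary origin. A solution is *isolated* if some $H^1$ neighborhood of it contains no other solution.

**Theorem 1.2.** *Let $\mathcal G\in\mathbf G$, $\lambda>0$, and let $u$ be a positive solution of (1.2) that is not isolated. Then $Z=\emptyset$, and $\mathcal G$ is the union of finitely many edge-disjoint lines and circles along each of which $u$ is a $C^2$ solution of (1.1).*

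In particular, a single vertex of odd degree makes all positive solutions isolated at all frequencies. So does superlinear volume growth (Remark 3.4).

We turn to existence. A graph in $\mathbf G$ has *bounded geometry* if it has infinitely many edges and its degrees and edge lengths are bounded above. Vertices of degree two are allowed, so after subdivision this includes every noncompact graph in $\mathbf G$ with bounded degrees. A *limit* of $\mathcal G$ is a graph obtained by looking at $\mathcal G$ from a sequence of vertices that tends to infinity (see Section 4.1). Our only assumption is

$$\mathcal G\text{ has a limit, none of whose limits is a braid.}\tag{P}$$

**Theorem 1.3.** *Let $\mathcal G$ have bounded geometry and satisfy (P), and let $\lambda>0$. There is $c_*>0$ such that, for all integers $k_+\ge1$ and $k_-\ge0$, problem (1.2) has solutions $u_n\rightharpoonup0$ with at most $k_++k_-$ nodal domains and*
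$$J(u_n^+)\to k_+c_*,\qquad J(u_n^-)\to k_-c_* .$$
*They are positive if $k_-=0$. In particular, there are infinitely many solutions with exactly two nodal domains, and there are both positive and sign changing solutions of arbitrarily large action.*

In a braid all degrees are even and balls of radius $r$ have length at most $2Nr$. Hence (P) holds in each of the following cases:

- every ball of some fixed radius contains a vertex of odd degree;
- $\inf_x|B(x,r)|/r\to\infty$ as $r\to\infty$;
- $\mathcal G$ contains arbitrarily large balls of one graph of either of these two kinds.

This covers grids, honeycombs, ladders, necklaces and all trees with degrees at least three, with arbitrary edge lengths in a compact subinterval of $(0,\infty)$. Defects, Dirichlet vertices and half-lines may be added as long as arbitrarily large balls remain untouched. It also covers the regular tree with a Dirichlet root, which has no ground state. Assumption (P) cannot simply be dropped, since the Dirichlet half-line carries no nonzero solution.

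For the two families studied in [8] we obtain more.

**Theorem 1.4.** *Let $\lambda>0$ and let $\mathcal G$ be a periodic graph with periodic $Z$, or an unrooted regular tree. Then all positive solutions are isolated if and only if $\mathcal G$ is not a braid. In that case:*

*(i) there are finitely many ground states up to translations (up to automorphisms, for the tree);*

*(ii) there is $\eta>0$ such that $\max J\ge c(\mathcal G)+\eta$ along every path in $\mathcal N(\mathcal G)$ joining two distinct ground states;*

*(iii) sign changing solutions exist, and the infimum of their actions equals $2c(\mathcal G)$ and is not achieved.*

Statement (ii) is the positivity of the Peierls–Nabarro barrier. Statement (iii) shows that the nodal level computed in [8, Section 5] is a limit of levels of true solutions.

The method also applies to the discrete equation
$$Lu(x):=\sum_{y\sim x}\bigl(u(x)-u(y)\bigr)+W(x)u(x)=|u(x)|^{p-2}u(x).\tag{1.3}$$

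**Theorem 1.5.** *Consider (1.3) on any infinite connected graph of bounded degree, with $p\ge4$ and $0<\inf W\le\sup W<\infty$. Every positive $\ell^2$ solution is isolated. There are infinitely many positive and infinitely many sign changing $\ell^2$ solutions.*

Earlier existence results for equations of this type impose periodicity or a prescribed behavior of the coefficients at infinity [11, 12, 14, 20]. Theorem 1.5 has no analogue in $\mathbb R^N$, where a potential with $\partial_1W>0$ excludes all nonzero solutions. The form of the nonlinearity matters too, since other discretizations of the cubic equation do have sliding solitons [16].

The new ingredient is the proof of Theorem 1.2. A non-isolated positive solution lies on a complex curve of solutions, which we continue for as long as $\operatorname{Re}u>0$. The value of $u$ at each point of $\mathcal G$ is then a holomorphic function with positive real part. A weak type inequality for such functions shows that almost no path on the curve loses compactness at infinity in $\mathcal G$. The curve must therefore end at solutions with poles, and these turn out to be very rigid.

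Excluding a continuum of homoclinic orbits by complex continuation is an idea of Ushiki [19]. His theorem concerns entire maps of the plane and uses a global parametrization of the unstable curve, which is not available here. The passage from Theorem 1.2 to Theorem 1.3 combines concentration–compactness [15] with a gluing argument in the spirit of [6, 18].

On metric graphs our proof needs the cubic power, and other powers remain open. We also do not decide whether every braid other than $\mathbb R$ has sign changing solutions.

Section 2 contains preliminary lemmas and Section 3 the proof of Theorem 1.2. Theorems 1.3–1.4 are proved in Section 4 and Theorem 1.5 in Section 5.

*Notation.* We write $\mathbb D$ for the open unit disc, $\widehat{\mathbb C}$ for the Riemann sphere and $|A|$ for the measure of $A$. We set $u^+=\max(u,0)$ and $u^-=\min(u,0)$.

## 2. Preliminaries

Cut the edges of $\mathcal G$ into compact intervals of length between $\ell$ and $2\ell$, called *cells*. The Sobolev inequality on cells shows that $H^1$ functions vanish at infinity and that $\|u\|_\infty+\|u\|_4\le C\|u\|$, with $C=C(\ell,\lambda)$.

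**Lemma 2.1.** *Positive solutions belong to $L^1(\mathcal G)$. Every nodal domain of a solution $u$ contains a point where $u^2\ge\lambda$.*

*Proof.* Testing the equation with $\min(u/s,1)$ gives $\lambda\int u\min(u/s,1)\le\int u^3<\infty$, and we let $s\downarrow0$. For a nodal domain $\Omega$, testing with $u\mathbf 1_\Omega$ gives $\lambda\int_\Omega u^2\le\int_\Omega u^4$. ∎

We use some classical facts from [9, Chapters I–III]. A bounded holomorphic function on $\mathbb D$ has radial limits almost everywhere and is their Poisson integral. These limits are almost everywhere nonzero unless the function vanishes identically. Kolmogorov's inequality is needed in the following form.

**Lemma 2.2.** *Let $g$ be holomorphic on $\mathbb D$, with $\operatorname{Re}g>0$ and $g(0)$ real. Then $g$ has finite nonzero radial limits almost everywhere, and there is an absolute constant $C$ such that*
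$$\Bigl|\Bigl\{\zeta\in\partial\mathbb D:\sup_{0\le r<1}|g(r\zeta)|>t\Bigr\}\Bigr|\le \frac{C g(0)}t\qquad\text{for all }t>0.$$

*Proof.* For the first claim, consider the bounded functions $1/(1+g)$ and $g/(1+g)$. For the second, the harmonic function $\operatorname{Re}\frac g{g+t}$ takes values in $(0,1)$, exceeds $1/2$ where $|g|>t$, and is at most $g(0)/t$ at the origin. Apply the Hardy–Littlewood maximal theorem to it. ∎

The rest of this section concerns complex valued solutions $w$ of (1.1) on a real interval. The nonlinearity is the holomorphic one, $w^3$. The *energy* $E\in\mathbb C$ is conserved:
$$w''=\lambda w-w^3,\qquad (w')^2=E+\lambda w^2-\tfrac12w^4.\tag{2.1}$$
In terms of $y=1/w$, these equations become
$$y''=\lambda y+2Ey^3,\qquad (y')^2=Ey^4+\lambda y^2-\tfrac12 .\tag{2.2}$$

A *meromorphic solution* with parameters $(\lambda,E)$, where $\lambda=0$ is now allowed, is a map from an interval to $\widehat{\mathbb C}$ that satisfies (2.1) or (2.2) near each point. It is real analytic, and its poles are isolated by (2.2). Moreover,
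$$\frac{|w'|}{1+|w|^2}\le(|E|+\lambda+1)^{1/2}.\tag{2.3}$$
Hence a sequence of meromorphic solutions with converging parameters has a subsequence that converges locally uniformly in $\widehat{\mathbb C}$. By the equations, the convergence is $C^1$ in the charts $w$ and $y$, and the limit is a meromorphic solution.

**Lemma 2.3.** *Let $w$ be a meromorphic solution with $\operatorname{Re}w\ge0$ away from its poles. If $w$ has a pole at an interior point, then $w$ takes values in $i\mathbb R\cup\{\infty\}$ and $E$ is real.*

*Proof.* Place the pole at $0$. Then $y(0)=0$, so $y$ is odd by uniqueness for (2.2). Since $\operatorname{Re}y\ge0$ on both sides of $0$, we get $\operatorname{Re}y=0$ near $0$. The first claim follows by analyticity, and the second from (2.1). ∎

**Lemma 2.4.** *There is $E_*\in\mathbb C\setminus\mathbb R$, depending on $\ell$ and $\lambda$, such that every solution of (2.1) with $\operatorname{Re}w>0$ on an interval of length $\ell$ satisfies $|E-E_*|\ge1$ and $|E-\overline{E_*}|\ge1$.*

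*Proof.* Let $\Psi$ be a nonconstant elliptic function with $(\Psi')^2=1-\Psi^4/2$, and let $\Lambda$ be its period lattice. Choose $\theta$ with $|\theta|=1$, $\theta^4\notin\mathbb R$ and $\theta\mathbb R\cap\Lambda=\{0\}$. The meromorphic solutions on $\mathbb R$ with parameters $(0,\theta^4)$ are the functions $\theta\Psi(\theta x+b)$, $b\in\mathbb C$. Since $\theta\mathbb R$ is dense in $\mathbb C/\Lambda$, each of them has dense range in $\widehat{\mathbb C}$.

We claim that $E_*=n^4\theta^4$ works for some $n\in\mathbb N$. Otherwise, conjugating if necessary, we find solutions $w_n$ on $(-\ell/2,\ell/2)$ with $\operatorname{Re}w_n>0$ and $|E_n-n^4\theta^4|<1$. The functions $n^{-1}w_n(x/n)$ have parameters $(\lambda/n^2,E_n/n^4)\to(0,\theta^4)$. A subsequence converges to a meromorphic solution on $\mathbb R$ with nonnegative real part, a contradiction. ∎

**Lemma 2.5.** *Let $\varepsilon=\sqrt\lambda/4$. There is $c_0>0$ such that, if $w$ solves (2.1) on a cell $I$ and $|\{x\in I:|w(x)|>\varepsilon\}|<c_0$, then $|w|\le2\varepsilon$ on $I$.*

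*Proof.* Where $|w|\le2\varepsilon$ we have $|w''|\le M:=2\lambda\varepsilon+8\varepsilon^3$. Take $c_0=\min\{\ell/16,\sqrt{\varepsilon/(8M)}\}$, let $A=\{|w|>\varepsilon\}$, and suppose that $|w|>2\varepsilon$ somewhere.

Let $I'$ be a component of $\{|w|<2\varepsilon\}$ that is not contained in $A$. Then $|w|$ passes from $\varepsilon$ to $2\varepsilon$ on a subinterval of $I'\cap A$ of some length $\tau<c_0$. So $|w'(x_0)|\ge\varepsilon/\tau$ at some $x_0\in I'$. If $I'$ contained a point $x$ with $|x-x_0|=8\tau$, Taylor's formula would give
$$|w(x)-w(x_0)|\ge8\varepsilon-32M\tau^2>4\varepsilon,$$
which is impossible. Hence $|I'|\le16|I'\cap A|$. The part of $I$ outside these components lies in $A$, so $\ell\le|I|\le16|A|<\ell$, a contradiction. ∎

## 3. Isolation of positive solutions

Let $X=H^1_Z(\mathcal G;\mathbb C)$ and
$$\mathcal S=\{u\in X: u\text{ solves (1.2) and }\operatorname{Re}u>0\text{ on }\mathcal G\setminus Z\}.$$

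**Lemma 3.1.** *The set $\mathcal S$ is open in the set of all solutions in $X$. A solution $u\in X$ with $\operatorname{Re}u\ge0$ either belongs to $\mathcal S$ or is zero.*

*Proof.* If $u=a+ib$ is a solution, then $a$ lies in the kernel of the self-adjoint operator
$$L_u=-\frac{d^2}{dx^2}+\lambda-a^2+3b^2$$
with the vertex conditions of (1.2). Since $u$ vanishes at infinity, the spectrum of $L_u$ below $\lambda$ is discrete. If it is not empty, the lowest eigenvalue is simple and has a positive eigenfunction.

For $u\in\mathcal S$, the lowest eigenvalue is therefore $0$, and the second min-max value of $L_u$ is positive. That value stays positive for a solution $\tilde u$ close to $u$. Thus $\operatorname{Re}\tilde u$ is a first eigenfunction of $L_{\tilde u}$, and it is positive because it is close to $a$.

Now let $a\ge0$ vanish at a point of $\mathcal G\setminus Z$. Its outgoing derivatives there are nonnegative and add up to zero, so they all vanish. Uniqueness for the Cauchy problem and connectedness give $a\equiv0$. Then $-b''+\lambda b+b^3=0$, and testing with $b$ gives $b\equiv0$. ∎

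**Lemma 3.2.** *Let $u_0$ be a positive solution that is not isolated. There is a holomorphic map $\mathbb D\ni z\mapsto u_z\in\mathcal S$, equal to $u_0$ at the origin, such that for no $\zeta\in\partial\mathbb D$ does $u_{r\zeta}$ converge in $X$ to an element of $\mathcal S$ as $r\uparrow1$.*

*Proof.* Solutions are the zeros of the holomorphic map $u\mapsto u-(-d^2/dx^2+\lambda)^{-1}u^3$ on $X$. Its differential is a compact perturbation of the identity. By Lyapunov–Schmidt reduction and Lemma 3.1, $\mathcal S$ is locally an analytic subset of a finite dimensional complex submanifold of $X$. It is thus a reduced complex space, of positive dimension at $u_0$. We refer to [10] for irreducible components and normalization.

Let $Y$ be an irreducible component of positive dimension through $u_0$. Some evaluation $u\mapsto u(x)$ is nonconstant on $Y$. If $\dim Y>1$, we replace $Y$ by an irreducible component, containing $u_0$, of a level set of this evaluation. This lowers the dimension by one. We may therefore assume that $Y$ is an irreducible curve, closed in $\mathcal S$.

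Let $\nu:\widehat Y\to Y$ be the normalization. Then $\widehat Y$ is a connected Riemann surface, and $\nu$ is onto and proper with finite fibers. Since $\widehat Y$ carries a nonconstant holomorphic function with positive real part, the uniformization theorem provides a covering $\pi:\mathbb D\to\widehat Y$. We arrange that $\nu(\pi(0))=u_0$ and set $u_z=\nu(\pi(z))$.

Suppose that $u_{r\zeta}\to u_*\in\mathcal S$. Then $u_*\in Y$, and by properness the path $\pi(r\zeta)$ converges to one of the finitely many points of $\nu^{-1}(u_*)$. It eventually stays in an evenly covered neighborhood of that point. Hence its lift $r\zeta$ converges inside $\mathbb D$, which is absurd. ∎

Denote by $E_e(z)$ the energy of $u_z$ on the edge $e$. It is holomorphic in $z$. The next proposition is the core of the argument.

**Proposition 3.3.** *For almost every $\zeta\in\partial\mathbb D$, as $r\uparrow1$, every $E_e(r\zeta)$ has a real limit, and $u_{r\zeta}$ converges locally uniformly in $\widehat{\mathbb C}$ to a function with values in $i\mathbb R\cup\{\infty\}$.*

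*Proof.* We split the argument into four steps.

*Step 1: nothing happens at infinity.* With $\varepsilon=\sqrt\lambda/4$, let
$$A_\zeta=\Bigl\{x\in\mathcal G:\sup_{0\le r<1}|u_{r\zeta}(x)|>\varepsilon\Bigr\}.$$
Apply Lemma 2.2 to $z\mapsto u_z(x)$ for each $x\notin Z$. Fubini's theorem and Lemma 2.1 give
$$\int_{\partial\mathbb D}|A_\zeta|\,|d\zeta|\le\frac C\varepsilon\int_{\mathcal G}u_0\,dx<\infty .$$
So, for almost every $\zeta$, only finitely many cells meet $A_\zeta$ in measure at least $c_0$. Let $K$ be their union. By Lemma 2.5,
$$|u_{r\zeta}|\le2\varepsilon\quad\text{on }\mathcal G\setminus K,\ \text{ for all }r\in[0,1).\tag{3.1}$$

*Step 2: existence of the limit.* By Lemma 2.4, each $1/(E_e-E_*)$ is bounded, holomorphic and nonzero. Hence $E_e$ has finite radial limits almost everywhere. Fix a countable dense subset of $\mathcal G\setminus Z$ containing all vertices not in $Z$. By Lemma 2.2, for almost every $\zeta$ the values $u_{r\zeta}(x)$ have finite nonzero limits at all points of this set.

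Fix $\zeta$ with these properties and (3.1). By (2.3), $u_{r\zeta}$ converges locally uniformly in $\widehat{\mathbb C}$ to a function $u_*\not\equiv0$, which is a meromorphic solution on each edge. It is finite at every vertex, satisfies the vertex conditions, and has $\operatorname{Re}u_*\ge0$.

*Step 3: the limit has a pole.* Suppose it has none. Then $u_{r\zeta}$ converges uniformly on $K$ as a complex valued function. Subtract the equations for $u_{r\zeta}$ and $u_{s\zeta}$, and test with the conjugate of $f=u_{r\zeta}-u_{s\zeta}$. Since $3(2\varepsilon)^2=3\lambda/4$, (3.1) yields
$$\|f\|^2\le\tfrac34\lambda\|f\|_2^2+C\int_K|f|^2dx .$$
Thus $u_{r\zeta}\to u_*$ in $X$. By Lemma 3.1, $u_*\in\mathcal S$, which contradicts Lemma 3.2.

*Step 4: the limit is imaginary.* The pole lies in the interior of an edge, and $u_*$ is imaginary on that edge by Lemma 2.3.

Suppose that $u_*$ is imaginary on some edge at a vertex $\mathrm v\notin Z$. Then $\operatorname{Re}u_*(\mathrm v)=0$. The outgoing derivatives of $\operatorname{Re}u_*$ at $\mathrm v$ are nonnegative with zero sum, so they vanish. The Cauchy data of $u_*$ are therefore imaginary on every edge at $\mathrm v$. By uniqueness and analyticity, $u_*$ is imaginary on all these edges. As $\mathcal G\setminus Z$ is connected, $u_*$ is imaginary everywhere, and its energies are real by (2.1). ∎

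*Proof of Theorem 1.2.* Let $u_0=u$ and take $u_z$ from Lemma 3.2. By Lemma 2.4, the function
$$\frac{E_e-\overline{E_*}}{E_e-E_*}$$
and its reciprocal are bounded and holomorphic on $\mathbb D$. By Proposition 3.3, their boundary values have modulus one. Both are then bounded by one, so they are constant. Hence **every $E_e$ is independent of $z$**.

If an edge $e$ ended at $\mathrm v\in Z$, then $u_z(\mathrm v)=0$ and $u_z'(\mathrm v)^2=E_e$ would make $u_z|_e$ independent of $z$. This contradicts Proposition 3.3, so $Z=\emptyset$.

Fix a vertex $\mathrm v$. The function $u_z(\mathrm v)$ is positive at $z=0$ and has imaginary boundary values, so it is nonconstant. The same is then true of
$$\xi(z)=\lambda u_z(\mathrm v)^2-\tfrac12u_z(\mathrm v)^4 .$$
The outgoing derivatives $d_e(z)$ at $\mathrm v$, with loops counted twice, satisfy $d_e^2=E_e+\xi$. Let $E_1,\dots,E_m$ be the distinct energies at $\mathrm v$. On all edges of energy $E_j$ we have $d_e\equiv\pm d_j$ for one holomorphic function $d_j\not\equiv0$. The Kirchhoff condition reads
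$$\sum_{j=1}^m n_jd_j\equiv0,$$
where $n_j$ is the number of plus signs minus the number of minus signs.

Work on a small disc where $\xi$ is a coordinate and no $d_j$ vanishes. Differentiating $k$ times with respect to $\xi$ gives $\sum_jn_jd_j(E_j+\xi)^{-k}=0$ for all $k\ge0$. By Vandermonde's determinant, all $n_j$ vanish. So the edges at $\mathrm v$ can be grouped in pairs with opposite outgoing derivatives.

Following these pairings at all vertices decomposes $\mathcal G$ into edge-disjoint lines and circles. Along each of them $u_0$ is $C^1$, hence a $C^2$ solution of (1.1), and belongs to $H^1$. By Lemma 2.1, each of them meets the compact set $\{u_0\ge\sqrt\lambda\}$. This set meets only finitely many edges, so the lines and circles are finite in number. ∎

**Remark 3.4.** Suppose in addition that $\mathcal G$ is noncompact. Along each line $u$ is a translate of $\phi_\lambda$. For large $T$, the set $\{u\le\phi_\lambda(T)\}$ misses the circles and has relatively compact complement. It is the union of finitely many edge-disjoint rays $\gamma_i:[T,\infty)\to\mathcal G$, and the function $h=(\phi_\lambda|_{[0,\infty)})^{-1}\circ u$ satisfies $h(\gamma_i(t))=t$. In particular $|h'|=1$ on this set, and $\mathcal G$ has linear volume growth.

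## 4. Graphs of bounded geometry

### 4.1. Limit graphs

Fix bounds on the degrees and on the edge lengths. Let $B_R(o)$ be the subgraph made of the paths with at most $R$ edges that start at the vertex $o$. We write $(\mathcal G_n,o_n)\to(\Gamma,o)$ if there are $R_n\to\infty$ and isomorphisms
$$\Phi_n:B_{R_n}(o)\to B_{R_n}(o_n)$$
that send $o$ to $o_n$, respect Dirichlet vertices, and are affine on edges with slopes tending to $1$ uniformly. By a diagonal argument, every sequence of pointed graphs has a converging subsequence.

A *limit* of $\mathcal G$ is a graph $\Gamma$ such that $(\mathcal G,o_n)\to(\Gamma,o)$ for some vertices $o_n\to\infty$. The set $\mathcal L(\mathcal G)$ of limits is nonempty. Again by a diagonal argument, it is closed under pointed convergence with arbitrary base points. In particular $\mathcal L(\Gamma)\subseteq\mathcal L(\mathcal G)$ for every $\Gamma\in\mathcal L(\mathcal G)$.

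Take cut-off functions $\chi_n$ with $0\le\chi_n\le1$ and $|\chi_n'|\le1/\ell$, equal to $1$ on $B_{R_n-3}(o)$ and supported in $B_{R_n-1}(o)$. For $v\in H^1_Z(\Gamma)$, let $T_nv=(\chi_nv)\circ\Phi_n^{-1}$, extended by zero to $\mathcal G_n$. The following is a form of the Brezis–Lieb lemma.

**Lemma 4.1.** *Let $\Phi^1_n,\dots,\Phi_n^k$ be maps as above from $\Gamma$ to $\mathcal G_n$, with disjoint images, and let $u_n\in H^1_Z(\mathcal G_n)$ be bounded. Along a subsequence we can write $u_n=z_n+\sum_iT_n^iv^i$ with $v^i\in H^1_Z(\Gamma)$, where $u_n\circ\Phi_n^i\to v^i$ locally uniformly and, for all $\psi^1,\dots,\psi^k\in H_Z^1(\Gamma)$,*
$$\Bigl\|z_n+\sum_iT_n^i\psi^i\Bigr\|^2=\|z_n\|^2+\sum_i\|\psi^i\|^2+o(1).$$
*The same identity holds with $\|\cdot\|_4^4$ in place of $\|\cdot\|^2$, and hence for $J$.*

*Proof.* Let $v^i$ be a local weak limit of $u_n\circ\Phi^i_n$. It belongs to $H^1_Z(\Gamma)$ by lower semicontinuity. On compact sets, $z_n\circ\Phi^i_n\to0$ weakly in $H^1$ and uniformly. This proves the identities for compactly supported $\psi^i$. The general case follows by density, since the $T_n^i$ are uniformly bounded. ∎

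Although $\mathcal G$ may have no ground state, one of its limits always does.

**Proposition 4.2.** *Let $\mathcal G$ have bounded geometry and let $c_*=\inf_{\Gamma\in\mathcal L(\mathcal G)}c(\Gamma)$. Then $c_*>0$, and some $\Gamma\in\mathcal L(\mathcal G)$ has a ground state at level $c_*$.*

*More precisely, let $\Gamma_n\in\mathcal L(\mathcal G)$ and $u_n\in\mathcal N(\Gamma_n)$ satisfy $J(u_n)\to c_*$. Let $o_n$ be an endpoint of an edge where $|u_n|$ is maximal, and assume $(\Gamma_n,o_n)\to(\Gamma,o)$. Then, along a subsequence, $\|u_n-T_nU\|\to0$ for such a ground state $U$ on $\Gamma$.*

*Proof.* We have $c(\Gamma)=\frac14\bigl(\inf_{v\ne0}\|v\|^2/\|v\|_4^2\bigr)^2$, so $c_*>0$ by the uniform Sobolev inequality. Set $S=2\sqrt{c_*}$. Then $\|v\|^2\ge S\|v\|_4^2$ on every graph in $\mathcal L(\mathcal G)$, and $\|u_n\|^2=\|u_n\|_4^4\to S^2$.

Write $u_n=z_n+T_nU$ as in Lemma 4.1. The Nehari identity gives $\|u_n\|_\infty\ge\sqrt\lambda$, so $m:=\|U\|_4^4>0$. Moreover,
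$$S^2=\|U\|^2+\lim_n\|z_n\|^2\ge S\bigl(\sqrt m+\sqrt{S^2-m}\bigr).$$
This forces $m=S^2=\|U\|^2$ and $\|z_n\|\to0$. Hence $U\in\mathcal N(\Gamma)$ and $J(U)=c_*$. ∎

**Lemma 4.3.** *If a graph $\Gamma$ of bounded geometry has a non-isolated positive solution, then its limits are braids.*

*Proof.* Take $h$ and the rays $\gamma_i$ from Remark 3.4, and let $(\Gamma,o_n)\to(\Gamma',o)$ with $o_n\to\infty$. Set $t_n=h(o_n)\to\infty$. Along a subsequence, $h\circ\Phi_n-t_n$ converges locally uniformly to some $\tilde h$, and each sequence $\operatorname{dist}(\gamma_i(t_n),o_n)$ is bounded or tends to infinity.

A point $\gamma_i(t)$ within distance $R$ of $o_n$ has $|t-t_n|\le R$ for large $n$. So the rays of the second kind eventually miss every ball of fixed radius around $o_n$. For those of the first kind, the curves $\Phi_n^{-1}(\gamma_i(t_n+\cdot))$ converge along a subsequence to lines $\tilde\gamma_i$. These are edge-disjoint, cover $\Gamma'$, and satisfy $\tilde h(\tilde\gamma_i(t))=t$. Finally, $\Gamma'$ has no Dirichlet vertices because $\Gamma$ has none. ∎

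### 4.2. Existence of solutions

*Proof of Theorem 1.3.* Let $\Gamma_0$ be the limit given by (P). Proposition 4.2, applied to $\Gamma_0$, gives $\Gamma\in\mathcal L(\Gamma_0)\subseteq\mathcal L(\mathcal G)$ with a positive ground state $U$. Set $c_*=J(U)$. No limit of $\Gamma$ is a braid, so $U$ is isolated by Lemma 4.3.

Let $k=k_++k_-$ and choose signs $\sigma_1,\dots,\sigma_k$, exactly $k_+$ of them positive. Since $\Gamma\in\mathcal L(\mathcal G)$, there are maps $\Phi_n^1,\dots,\Phi_n^k$ into $\mathcal G$ as in Lemma 4.1, with base points tending to infinity. Put $e_n^i=\sigma_iT_n^iU$, and let $V_n$ be the orthogonal complement of these $k$ functions in $H^1_Z(\mathcal G)$. With $I=[3/4,5/4]$, define
$$j_n(v)=\max_{t\in I^k}J\Bigl(v+\sum_it_ie_n^i\Bigr),\qquad v\in V_n .$$

*Step 1: choice of a radius.* The functions $t\mapsto J(\sum_it_ie_n^i)$ converge in $C^2(I^k)$ to $c_*\sum_i(2t_i^2-t_i^4)$. This limit has negative definite Hessian and attains its maximum $kc_*$ at $(1,\dots,1)$.

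Since $J'$ and $J''$ are uniformly continuous on bounded sets, there is $r>0$ with the following property. For large $n$ and $\|v\|\le r$, the function maximized in $j_n(v)$ has negative definite Hessian and an interior maximum point $t_n(v)$. By the implicit function theorem, $t_n$ and $j_n$ are of class $C^1$, and each critical point $v$ of $j_n$ gives a critical point $v+\sum_it_{n,i}(v)e_n^i$ of $J$.

We reduce $r$ so that
$$J(z)\ge\tfrac14\|z\|^2\qquad\text{if }\|z\|\le2r,\tag{4.1}$$
and so that, on $\Gamma$,
$$j(v):=\max_{t\in I}J(v+tU)>c_*\qquad\text{if }v\perp U,\ 0<\|v\|\le r.\tag{4.2}$$
To justify (4.2), note that $\|tU\|^2-\|tU\|_4^4$ changes sign at $t=1$. For small $v$ there is therefore $t$ close to $1$ with $v+tU\in\mathcal N(\Gamma)$. If $j(v)\le c_*$, this function is a ground state close to $U$. It equals $U$ by isolation, and so $v=0$.

*Step 2: minimization.* Suppose $v_m\rightharpoonup v$ in the closed ball of radius $r$ of $V_n$. For each fixed $w$, the Brezis–Lieb lemma and (4.1) give
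$$J(v_m+w)=J(v+w)+J(v_m-v)+o(1)\ge J(v+w)+o(1).$$
Hence $j_n$ is weakly lower semicontinuous on this ball and has a minimizer $v_n$ there.

By Lemma 4.1, along any subsequence we can extract a further one with $v_n=z_n+\sum_i\sigma_iT_n^iv^i$. Here $v^i\perp U$, $\|v^i\|\le r$ and $\|z_n\|\le r+o(1)$. Choosing $t_i\in I$ that achieves $j(v^i)$, we find
$$kc_*+o(1)=j_n(0)\ge j_n(v_n)\ge J\Bigl(v_n+\sum_it_ie_n^i\Bigr)=\sum_ij(v^i)+J(z_n)+o(1).$$
By (4.1)–(4.2), all $v^i$ vanish and $\|z_n\|\to0$. Thus $\|v_n\|\to0$, so $v_n$ is an interior minimizer for large $n$, and $t_n(v_n)\to(1,\dots,1)$. We obtain solutions $u_n$ with
$$\Bigl\|u_n-\sum_i\sigma_iT_n^iU\Bigr\|\to0.\tag{4.3}$$

*Step 3: conclusion.* By (4.3), $u_n\rightharpoonup0$ and $J(u_n^\pm)=\frac14\|u_n^\pm\|_4^4\to k_\pm c_*$. Choose a compact connected set $K\subset\Gamma$, free of Dirichlet vertices, that contains $\{U\ge\sqrt\lambda/2\}$. For large $n$ we have $\sigma_iu_n>0$ on $\Phi_n^i(K)$, and $|u_n|<\sqrt\lambda$ outside these $k$ sets.

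By Lemma 2.1, every nodal domain of $u_n$ contains one of these sets, so there are at most $k$ nodal domains. If $k_-=0$, then $u_n\ge0$, and $u_n$ is positive by Lemma 3.1. ∎

### 4.3. Periodic graphs and regular trees

*Proof of Theorem 1.4.* The translations, or the automorphisms of the tree, act with finitely many orbits of vertices. Every limit of $\mathcal G$ is therefore a copy of $\mathcal G$. The first assertion follows from Lemma 4.3 and from the family $\phi_\lambda(h-s)$ on braids. Assume now that $\mathcal G$ is not a braid.

(i) A symmetry moves a maximum point of $|u|$ into a fixed compact set $K$. Proposition 4.2, with $\Gamma_n=\mathcal G$ and $\Phi_n$ the identity, shows that minimizing sequences normalized in this way are precompact. So the ground states whose modulus is maximal somewhere in $K$ form a compact set. All its points are isolated, hence it is finite.

(ii) By (i) and isolation, there is $\rho>0$ such that distinct ground states are at distance at least $2\rho$. A path joining two of them contains a point at distance at least $\rho$ from all ground states. By the precompactness just proved, the infimum of $J$ over such points of $\mathcal N(\mathcal G)$ exceeds $c(\mathcal G)$.

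(iii) If $u$ is a sign changing solution, then $u^\pm\in\mathcal N(\mathcal G)$ and neither is a ground state. Hence $J(u)>2c(\mathcal G)$, as in [8, Theorem 1.4]. On the other hand, (P) holds and $c_*=c(\mathcal G)$ in the proof of Theorem 1.3. It remains to take $k_+=k_-=1$ there. ∎

## 5. The discrete equation

Let $\lambda=\inf W$ and $\alpha=\pi/(p-2)\le\pi/2$. The right half-plane is replaced by the convex sector
$$\Sigma=\{z\ne0:|\arg z|<\alpha\}.$$
With the principal branch, $z^{p-1}=-|z|^{p-2}z$ on $\partial\Sigma$. Let $\mathcal S$ now be the set of $\ell^2$ solutions of $Lu=u^{p-1}$ with values in $\Sigma$.

Fix $\varepsilon>0$ with $(p-1)\varepsilon^{p-2}\le\frac12\min(1,\lambda)$, and set $\Sigma_\varepsilon=\overline\Sigma\cap\{|z|\le\varepsilon\}$. The map $z\mapsto z^{p-1}$ is $\lambda/2$-Lipschitz on $\Sigma_\varepsilon$.

**Lemma 5.1.** *With the $\ell^2$ topology, $\mathcal S$ is a reduced complex space on which all evaluations are holomorphic.*

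*Proof.* We first check that $z+z^{p-1}\in\overline\Sigma$ for $z\in\Sigma_\varepsilon$. By symmetry, assume $\theta=\arg z\in[0,\alpha]$. With $\rho=|z|^{p-2}$,
$$0\le\arg(1+z^{p-2})\le\frac{\rho\sin((p-2)\theta)}{1-\rho}\le\frac{\rho(p-2)}{1-\rho}(\alpha-\theta)\le\alpha-\theta,$$
which proves the claim.

Given $u_1\in\mathcal S$, choose a finite nonempty set $K$ such that $|u_1|<\varepsilon$ at all vertices outside $K$ and at their neighbors. For $\xi\in\Sigma^K$ near $u_1|_K$, consider the $\ell^2$ functions that equal $\xi$ on $K$ and take values in $\Sigma_\varepsilon$ elsewhere. On this set, the equations outside $K$ form the fixed point problem
$$u(x)=\frac1{m(x)}\Bigl(\sum_{y\sim x}u(y)+u(x)+u(x)^{p-1}\Bigr),\qquad m(x)=\deg x+W(x)+1 .$$
The right-hand side preserves the set. By Schur's test it is a contraction for the norm $(\sum m|u|^2)^{1/2}$, with constant at most $(D+1+\lambda/2)/(D+1+\lambda)$, where $D$ is the maximal degree.

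Start the iteration from $u_1$ outside $K$. Since $\Sigma+\overline\Sigma\subseteq\Sigma$, the iterates take values in $\Sigma$, so these values are holomorphic in $\xi$. The fixed point is therefore holomorphic in $\xi$ at each vertex, and continuous in $\xi$ as an element of $\ell^2$. It takes values in $\Sigma$ by connectedness.

Thus $u\mapsto u|_K$ identifies a neighborhood of $u_1$ in $\mathcal S$ with an open part of the analytic set defined by the equations on $K$. These charts are compatible because evaluations are holomorphic in each of them. ∎

*Proof of Theorem 1.5.* We treat isolation and existence in turn.

*Part 1: isolation.* Testing (1.3) with $u^-$ gives $\lambda\|u^-\|_2^2\le\|u^-\|_p^p$. So a nonzero real solution with $\|u^-\|_\infty^{p-2}<\lambda$ is nonnegative, and then positive by connectedness. In particular, a non-isolated positive solution $u_0$ is not isolated in $\mathcal S$. By Lemma 5.1, the proof of Lemma 3.2 gives a family $u_z\in\mathcal S$ with no radial limit in $\mathcal S$.

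As in Lemma 2.1, $u_0\in\ell^1$. Since $\Sigma$ lies in the right half-plane, Lemma 2.2 applies at every vertex. By the Borel–Cantelli lemma, for almost every $\zeta$ there is a finite set $K$ outside which $\sup_r|u_{r\zeta}|\le\varepsilon$. We may also assume that every $u_{r\zeta}(x)$ has a finite nonzero limit $u_*(x)$. For $f=u_{r\zeta}-u_{s\zeta}$,
$$\lambda\|f\|_2^2\le\langle Lf,f\rangle\le\tfrac\lambda2\|f\|_2^2+C\sum_{x\in K}|f(x)|^2 .$$
Hence $u_{r\zeta}\to u_*$ in $\ell^2$, and $u_*$ is a solution with values in $\overline\Sigma$. As $u_*\notin\mathcal S$, some $u_*(x)$ lies on $\partial\Sigma$, say on the line $e^{i\alpha}\mathbb R$.

The equation at $x$ shows that $\sum_{y\sim x}u_*(y)$ lies on that line too. Since $\overline\Sigma$ is on one side of the line, each $u_*(y)$ with $y\sim x$ lies on it. By connectedness, so do all values of $u_*$. Therefore $Lu_*=-|u_*|^{p-2}u_*$, which forces $u_*=0$, a contradiction.

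*Part 2: existence.* We repeat Section 4 for graphs equipped with potentials. Pointed convergence now means that larger and larger balls are isomorphic and that the potentials converge uniformly on them. We use $\|u\|^2=\langle Lu,u\rangle$ and $J(u)=\frac12\|u\|^2-\frac1p\|u\|_p^p$, with indicator functions as cut-offs.

Lemma 4.1 holds with the same proof. So does Proposition 4.2, using $\|u\|_\infty^{p-2}\ge\lambda$ on the Nehari manifold and the strict concavity of $m^{2/p}$ in place of $\sqrt m$. Some limit thus has a positive ground state $U$, which is isolated by Part 1.

Steps 1–2 of the proof of Theorem 1.3 apply once $I$ is replaced by an interval around $1$ on which $t^2/2-t^p/p$ has negative second derivative. They give solutions satisfying (4.3), with action tending to $kJ(U)$, for every $k$ and every choice of signs. If both signs occur, these solutions change sign for large $n$. If all signs are positive, then $\|u_n^-\|_\infty\to0$, and $u_n$ is positive for large $n$ by the first observation in Part 1. ∎

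## References

[1] N. Ackermann, T. Weth, *Unstable normalized standing waves for the space periodic NLS*, arXiv:1706.06950.

[2] R. Adami, E. Serra, P. Tilli, *NLS ground states on graphs*, Calc. Var. PDE 54 (2015), 743–761.

[3] R. Adami, E. Serra, P. Tilli, *Multiple positive bound states for the subcritical NLS equation on metric graphs*, arXiv:1706.07654.

[4] P. Carrillo, C. De Coster, D. Galant, L. Jeanjean, C. Troestler, *Blow-up analysis and a priori bounds for NLS equations on metric graphs*, arXiv:2605.02879.

[5] H. Chen, S. Dovetta, A. Pistoia, E. Serra, *Existence and multiplicity of peaked bound states for nonlinear Schrödinger equations on metric graphs*, arXiv:2310.11315.

[6] V. Coti Zelati, P. H. Rabinowitz, *Homoclinic type solutions for a semilinear elliptic PDE on $\mathbb R^n$*, Comm. Pure Appl. Math. 45 (1992), 1217–1269.

[7] C. De Coster, S. Dovetta, D. Galant, E. Serra, *On the notion of ground state for nonlinear Schrödinger equations on metric graphs*, arXiv:2301.08001.

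[8] C. De Coster, S. Dovetta, D. Galant, E. Serra, C. Troestler, *Constant sign and sign changing NLS ground states on noncompact metric graphs*, arXiv:2306.12121.

[9] J. B. Garnett, *Bounded Analytic Functions*, Springer, 2007.

[10] H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[11] A. Grigor'yan, Y. Lin, Y. Yang, *Existence of positive solutions to some nonlinear equations on locally finite graphs*, Sci. China Math. 60 (2017), 1311–1324.

[12] B. Hua, W. Xu, *Existence of ground state solutions to some nonlinear Schrödinger equations on lattice graphs*, arXiv:2108.00711.

[13] M. Jenkinson, M. I. Weinstein, *On-site and off-site bound states of the discrete nonlinear Schrödinger equation and the Peierls–Nabarro barrier*, arXiv:1405.3892.

[14] T. Luo, Y. Wei, Z. Zhou, *Sign and energy of ground states for nonlinear Schrödinger equations on locally finite graphs*, arXiv:2612.48440.

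[15] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145 and 223–283.

[16] D. E. Pelinovsky, *Translationally invariant nonlinear Schrödinger lattices*, Nonlinearity 19 (2006), 2695–2716.

[17] D. E. Pelinovsky, G. Schneider, *Bifurcations of standing localized waves on periodic graphs*, arXiv:1603.05463.

[18] É. Séré, *Existence of infinitely many homoclinic orbits in Hamiltonian systems*, Math. Z. 209 (1992), 27–42.

[19] S. Ushiki, *Sur les liaisons-cols des systèmes dynamiques analytiques*, C. R. Acad. Sci. Paris Sér. A 291 (1980), 447–449.

[20] W. Xu, *Ground state solutions to some indefinite nonlinear Schrödinger equations on lattice graphs*, arXiv:2302.14608.
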